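\documentclass[12pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Rb}{\overline{\mathscr{R}}}
\newcommand{\hh}{\tilde h}

\title{Limited Receiver Cooperation at High SNR:\\ The Capacity Region to Within One Ninth of a Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Tse determined the capacity region of the two-user Gaussian interference channel with conferencing decoders to within two bits per user. We determine it to within $1/9+o(1)$ bit per user at high SNR, for almost all positive scaling exponents of the channel gains, uniformly in the phases and in the capacities of the cooperative links. The gap is $o(1)$ in strong interference, under one-way cooperation, and in very weak interference with large links. We also obtain the symmetric capacity up to $o(1)$ for every link capacity. It shows that the outer bound of Wang and Tse can be loose by a full bit per user. The converse uses an entropy power inequality that survives any number of conference rounds. The strategy adds to superposition coding an exchange in which one receiver sends its signal modulo a lattice and the other returns a lattice point.
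\end{abstract}

\section{Introduction}
Two receivers joined by links of finite capacity can help each other to remove interference. The basic model for this is the two-user Gaussian interference channel with conferencing decoders. Even without the links, its capacity region is known in general only approximately. Etkin, Tse, and Wang \cite{ETW} showed that Han--Kobayashi coding \cite{HK} comes within one bit of it, and that their bounds on the symmetric rate meet at high SNR in some regimes. Nam \cite{Nam} gave sharper high-SNR bounds on that rate.

With the links, Wang and Tse \cite{WT} characterized the whole region to within two bits per user for all channel parameters. Farsani and Khandani \cite{FK} tightened their outer bound and found the capacity of some channels with one-way conferencing. Zhou and Yu \cite{ZY} obtained the asymptotic sum capacity of the one-sided channel with a one-way link. Related models are the compound multiple access channel \cite{Simeone} and in-band cooperation \cite{PV}. To our knowledge, no published result improves the gap of \cite{WT} for the whole region, even at high SNR.

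We show that almost all of this gap disappears at high SNR. Let the four channel gains grow as positive powers of a common parameter, with exponents outside five hyperplanes. Theorem \ref{thm_main} gives an explicit region that is within $1/9+o(1)$ bit per user of the capacity region, however the link capacities vary. In several cases the gap is $o(1)$, and Corollary \ref{cor_sym} gives the symmetric capacity up to $o(1)$. A new converse is unavoidable here: on an open set of symmetric exponents, the outer bound of \cite{WT} exceeds the symmetric capacity by $1-o(1)$ bit.

The difficulty in the converse is that signal and noise become dependent once we condition on the conference, so the usual entropy power inequality does not apply. We prove a version that does (Lemma \ref{lem_epi}), and combine it with genie-aided bounds in the style of \cite{ETW,WT} and with the dependence balance of Hekstra and Willems \cite{HW}. Its proof builds on Rioul's transport argument \cite{Rioul}. Related inequalities for a single message appear in \cite{WO,Courtade}, and for interaction at vanishing rate in \cite{LCV}. For achievability we start from the quantize-then-decode protocol of \cite{WT}. We add lattice operations of the kind used in \cite{ZSE,NG}, which let us move the cost of quantization from one link to the other.

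The result is asymptotic. It does not lower the worst-case gap at moderate SNR or near the excluded hyperplanes, and we do not know whether $1/9$ can always be replaced by $0$.

Section \ref{sec_model} states the problem and Section \ref{sec_motiv} explains the idea on an example. Section \ref{sec_strategy} builds the strategy. Section \ref{sec_main} gives the outer bound and the main theorem, and Section \ref{sec_sym} treats the symmetric channel. Supporting proofs are in the appendices.

\section{Problem Formulation}\label{sec_model}
\subsection{Channel Model}
As in \cite{WT}, the receivers observe
\begin{align*}
y_1=h_{11}x_1+h_{12}x_2+z_1,\qquad y_2=h_{21}x_1+h_{22}x_2+z_2,
\end{align*}
with independent i.i.d.\ $\CN(0,1)$ noises and inputs of average power at most one. Throughout, $\{i,j\}=\{1,2\}$, and
\begin{align*}
\sS_i=|h_{ii}|^2,\qquad \sI_i=|h_{ij}|^2,\qquad t_i=\sS_i/\sI_j,\qquad \varrho=\frac{h_{12}h_{21}}{h_{11}h_{22}}.
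\end{align*}
Thus $\sS_i$ and $\sI_i$ are the SNR and INR at receiver $i$, and $|\varrho|^2=1/(t_1t_2)$.

\begin{definition}[Separated channel]
The channel is \emph{$K$-separated} if $\sS_1,\sS_2,\sI_1,\sI_2\ge K$ and none of the ratios
$t_1,\ t_2,\ t_1t_2,\ t_1/\sI_1,\ t_2/\sI_2$
lies in $(1/K,K)$. User $i$ is \emph{weak} if $t_i\ge K$ and \emph{strong} if $t_i\le1/K$; the words refer to the interference it causes. The interference is weak, mixed or strong when two, one or no users are weak.
\end{definition}

If the four gains are fixed positive powers of a parameter tending to infinity, and none of the five ratios has exponent zero, then the channel is $K$-separated with $K\to\infty$.

\subsection{Strategies, Rates, and Capacity Region}
Transmitter $i$ encodes an independent uniform message $m_i$ of rate $R_i$ into $N$ symbols. The receivers exchange messages, each a function of the sender's signal and of the earlier messages. Receiver $i$ sends at most $N\sC_{ij}$ bits in all. The list of messages is the \emph{transcript} $T$, and receiver $i$ decodes $m_i$ from $(y_i,T)$. The capacity region $\mathscr{C}$ is the closure of the set of rate pairs achievable with vanishing average error probability.

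Our converse allows any number of rounds after the block has been received. Our strategies use a bounded number of rounds, which can be pipelined over later blocks. The results therefore hold also under the causality constraint of \cite{WT}.

\subsection{Notations}
\begin{itemize}
\item Logarithms are to base 2, $a^+=\max(a,0)$, and $\bar u=1-u$.
\item We put $L=\log K$, so every fixed power of $L$ is negligible against every positive power of $K$.
\item The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, uniformly over $K$-separated channels and link capacities. We write $a\lesssim b$ for $a\le b+o(1)$.
\item Variances and mean-square errors are per channel use. So are entropies and mutual informations, except in Appendix \ref{app_epi}. For a vector with one complex entry per channel use, $\hh=h-\log\pi e$.
\end{itemize}

\section{Motivation of Strategies}\label{sec_motiv}
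This section is informal and is not used in the proofs. Suppose that receiver 1 observes $y=x+s+z$. Here $x$ is its own signal, $z$ has unit variance, and $s$ is interference that receiver 2 has already decoded.

With superposition coding, receiver 2 can reveal the common part of $s$. If the private part has power $u/\bar u$, then user 1 keeps the fraction $1-u$ of its SNR. A small $u$ is good for user 1, but it lowers the private rate of user 2.

There is a second way. Let $x$ be a lattice point, and let receiver 1 send $y+e$ modulo the lattice, where $e$ is quantization noise of variance $\Delta$. The reduction removes $x$. Receiver 2 subtracts $s$, finds $z+e$, and replies with the lattice point that receiver 1 needs in order to recover $x$. With $w=\Delta/(1+\Delta)$, user 1 keeps the fraction $1-w$ of its SNR, whatever the private power is. The price is $-\log w$ bits on the link from receiver 1 to receiver 2.

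Our outer bound says that no combination of the two methods, and no other protocol, keeps more than the fraction $1-uw$. Time-sharing between the two methods nearly attains this. The shortfall is the source of the constant $1/9$.

\section{A Lattice-Aided Strategy}\label{sec_strategy}
The lemmas of this section that are not proved here are proved in Appendix \ref{app_code}.

\subsection{Transmission Scheme}
A \emph{letter} is a block of $n$ channel uses, and a codeword has $m$ letters. For a fixed channel we let $m\to\infty$ and then $n\to\infty$, and we absorb the terms that vanish in these limits into $o(1)$. ``With high probability'' refers to the same limits. All information quantities are conditioned on the codebooks and on common randomness.

Each letter has a state, which is i.i.d., finitely valued and known to everyone. The state specifies a number $U_i$ for each user, with $L^{-3}\le U_i\le1-L^{-3}$ for a weak user and $U_i=0$ for a strong one. The private power is
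\begin{align*}
P_i=\frac{U_i}{\bar U_i\,\sI_j},
\end{align*}
so noise and private interference at receiver $j$ have total power $1/\bar U_i$. User $i$ splits $m_i$ into $(m_{ic},m_{ip})$ and uses a random superposition code with letters $g_i=g_{ic}+g_{ip}$. The two layers are white Gaussian, with variances $1-1/L-P_i$ and $P_i$.

Usually $x_i=g_i$. In a \emph{rounded letter}, one user sends instead the point of a lattice $\Lambda\subset\mathbb{C}^n$ nearest to $g_i$. We say that $\Lambda$ has \emph{level} $\gamma$ if its Voronoi cell has the volume of a ball of radius $\sqrt{n\gamma}$. By Erez, Litsyn, and Zamir \cite{ELZ}, the lattices can be chosen so that, as $n\to\infty$,
\begin{itemize}
\item the covering radius is asymptotic to $\sqrt{n\gamma}$;
\item the packing radius is asymptotically at least $\frac12\sqrt{n\gamma}$;
\item white Gaussian noise of any fixed variance below $\gamma$ lies in the Voronoi cell with high probability.
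\end{itemize}
By \emph{noise of level $\nu$} we mean white Gaussian noise of variance at most $(1+o(1))\nu$, plus an arbitrary vector of norm $o(1)\sqrt{n\nu}$. The cell is convex, so by the last two properties such noise lies in it with high probability for a suitable $\gamma=(1+o(1))\nu$.

We use four kinds of rounded letters. The state also specifies a number $\Phi\in[\bar U,1]$, where $U=U_2$ for kind (a) and $U=U_1$ otherwise. The levels below are understood up to a factor $1+o(1)$.
\begin{center}
\begin{tabular}{c|l|c|c}
kind & regime & rounded input & level $\gamma$\\ \hline
(a) & both users weak & $x_1$ & $1/(\sS_1\Phi)$\\
(b) & only user 1 weak, $t_1t_2\ge K$ & $x_2$ & $1/(\sS_2\Phi)$\\
(c) & only user 1 weak, $t_1t_2\ge K$ & $x_1$ & $1/(t_2\sS_1\Phi)$\\
(d) & only user 1 weak, $t_1t_2\le1/K$ & $x_2$ & $t_1U_1/(\sI_1\Phi)$
\end{tabular}
\end{center}
The \emph{last layer} of the rounded input is $g_{1p}$ in (a) and (c), and $g_2$ in (b) and (d). Its variance is always at least $\sqrt K\gamma$. In particular, rounding does not violate the power constraint.

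\begin{lemma}\label{lem_lattice}
Let $g$ be white Gaussian with any mean and with variance $P\ge4\gamma$, and let $x$ be its nearest lattice point. If $\hat x=x$ with high probability, then $I(g;\hat x)\gtrsim\log(P/\gamma)$. If $z$ is independent white Gaussian noise of variance $\nu$, then $I(g;x+z)\gtrsim\log\big(P/\max\{\gamma,\nu\}\big)$.
\end{lemma}

\subsection{Cooperative Protocol}
Define the \emph{overhead} on the link from $j$ to $i$ as $H(T|y_i,m_i,m_{jc})$. It is the part of the conference that receiver $i$ could not have predicted even after decoding. Binning makes the lengths of the messages irrelevant, as the next lemma shows.

\begin{lemma}\label{lem_bin}
Suppose that a protocol with a fixed number of rounds and finite alphabets lets each receiver $i$ decode $m_i$ with high probability. Its rates are achievable if, on each link that it uses, $\sC_{ji}$ exceeds $H(m_i,m_{jc}|y_i)$ plus the overhead.
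\end{lemma}

Our protocols use two types of messages.

\emph{Announcements.} A receiver may send a decoded message or a lattice point that, with high probability, the listener $i$ could compute from $(y_i,m_i,m_{jc})$ and the earlier messages. The alphabet can be taken exponential in the block length, so the overhead vanishes by Fano's inequality.

\emph{Quantized signals.} A receiver holding $a\in\mathbb{C}^n$ may convey $a+e$, or $(a+e)\bmod\Lambda$, where $e$ is independent white Gaussian noise of variance $\Delta$.

\begin{lemma}\label{lem_quant}
A quantized signal can be conveyed by a discrete message. Suppose that the listener $i$ can predict $a$ from $(y_i,m_i,m_{jc})$ with mean-square error $\sigma^2$, where in the second form it need only predict $a$ modulo $\Lambda$. Then the overhead is $\lesssim\log(1+\sigma^2/\Delta)$.
\end{lemma}

\begin{lemma}[Lattice exchange]\label{lem_exch}
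Let receiver 1 hold $a$ and receiver 2 hold $b$, with $a+b=x+z$. Here $x\in\Lambda$ is determined by $(m_1,m_{2c})$, $z$ is noise of level $\nu$, and $\Lambda$ has level $(1+o(1))(\nu+\Delta)$. Then receiver 1 can learn $x$ with high probability. The overhead is $\lesssim\log(1+\nu/\Delta)$ on one link, which we may choose, and it vanishes on the other.
\end{lemma}
\begin{IEEEproof}
To charge the link from 2 to 1, receiver 2 sends $b+e$, and receiver 1 rounds $a+b+e$ to $\Lambda$. In Lemma \ref{lem_quant}, it predicts $b$ by $x-a$.

To charge the other link, receiver 1 sends $v=(a+e)\bmod\Lambda$. Receiver 2 predicts $a$ modulo $\Lambda$ by $-b$. It computes $z+e=(v+b)\bmod\Lambda$ and returns
\begin{align*}
\ell=(z+e)-b-v=a+e-v-x\in\Lambda .
\end{align*}
Receiver 1 knows $e=(v-a)\bmod\Lambda$, so it obtains $x$. The reply is an announcement, because $(a,v,x)$ determines it.
\end{IEEEproof}

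For $0<W<1$, the choice $\Delta=\nu W/(1-W)$ gives level $\nu/(1-W)$ and overhead $-\log W$. We call this the \emph{exchange with parameter $W$}.

\subsection{Achievable Rates}
Given real numbers $R_i$ and $F_i\ge-\E\log\bar U_i$, with $R_i\le F_i$ for a strong user, we use the rates
\begin{align}\label{eq_split}
R_{ic}=\min\{R_i^+,\ F_i+\E\log\bar U_i\},\qquad R_{ip}=R_i^+-R_{ic}.
\end{align}
A message of rate zero cannot be decoded wrongly. Hence a decoding condition that involves $R_{ip}$ needs checking only when $R_{ip}=R_i-F_i-\E\log\bar U_i$, and one that involves $R_i^+$ only when $R_i>0$. We check conditions up to $o(1)$, and lower the positive rates by $o(1)$ at the end.

\begin{lemma}\label{lem_list}
Let $c_i\ge0$ and suppose that
\begin{align}
F_j&\lesssim\log\sI_i+c_i,\label{eq_b0}\\
R_i+F_j&\lesssim\log(\sS_i+\sI_i)+c_i,\nonumber\\
R_i&\lesssim\E\log(\sS_i\bar U_j)+c_i,\nonumber\\
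R_i+F_j&\lesssim F_i+\E\log(\sI_i\bar U_i+t_iU_i)+c_i&&(i\text{ weak}),\nonumber\\
R_i&\lesssim F_i+\E\log(t_iU_i\bar U_j)+c_i&&(i\text{ weak}).\nonumber
\end{align}
If letters of kinds (b)--(d) are used, suppose also that $(R_{1p},R_{2c})$ is, up to $o(1)$, at most the average over the letters of the pair
\begin{align}\label{eq_corners}
\big(\log(\sS_1P_1),\ \log(1/\gamma)\big)\ \text{ for (b) and (d)},\qquad
\big(\log(P_1/\gamma),\ \log\sI_1\big)\ \text{ for (c)}.
\end{align}
Then $H(m_i,m_{jc}|y_i)\lesssim c_i$. If $c_i=0$, receiver $i$ can decode $(m_i,m_{jc})$ by itself.
\end{lemma}

\section{Characterization of the Capacity Region to within 1/9 Bit}\label{sec_main}
\subsection{Outer Bounds}
\begin{definition}\label{def_region}
The region $\Rb$ consists of all $(R_1,R_2)\in\mathbb{R}^2$ for which there are parameters $u_i,w_i,F_i,\zeta_{ij}$ as follows. For a weak user, $0<u_i<1$ and $0<w_i\le1$. For a strong user, $u_i=0$ and $w_i=1$. Moreover
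\begin{align*}
0\le\zeta_{ij}\le\sC_{ij},\qquad\zeta_{12}+\zeta_{21}=-\log(w_1w_2).
\end{align*}
With $\phi_i=1-u_iw_i$ and $c_i=\sC_{ji}-\zeta_{ji}$, we require for $i=1,2$ that
\begin{align}
-\log\bar u_i&\le F_i\le\log\sI_j,\tag{A0}\\
R_i&\le\begin{cases}F_i+\log(t_iu_i\phi_j),&i\text{ weak},\\ F_i,&i\text{ strong},\end{cases}\tag{A1}\\
R_1+R_2&\le F_i+\log\big((\sI_i+t_i\sS_ju_i)\phi_i\big)\qquad(i\text{ weak},\ j\text{ strong}),\tag{A2}\\
R_i+F_j&\le\log(\sS_i+\sI_i)+c_i,\tag{B1}\\
R_i&\le\log(\sS_i\bar u_j)+c_i,\tag{B2}\\
R_i+F_j&\le F_i+\log(\sI_i\bar u_i+t_iu_i)+c_i\qquad(i\text{ weak}),\tag{B3}\\
R_i&\le F_i+\log(t_iu_i\bar u_j)+c_i\qquad(i\text{ weak}).\tag{B4}
\end{align}
\end{definition}

We write (B3)$_i$ for constraint (B3) with index $i$, and likewise for the others. Roughly, $F_i$ is the information about user $i$ that reaches the other receiver, $u_i$ describes the power split, and $\zeta_{ij}$ is the overhead on a link.

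\begin{lemma}[Outer bound]\label{lem_outer}
If $(R_1,R_2)\in\mathscr{C}$, then $(R_1-o(1),R_2-o(1))\in\Rb$.
\end{lemma}

The proof is in Appendix \ref{app_outer}. The factors $\phi_i$ come from the next inequality, proved in Appendix \ref{app_epi}. Conditioning on a transcript multiplies the joint density of a signal and its noisy version by a function of the one and a function of the other, which is the form assumed here.

\begin{lemma}[Entropy power inequality under interaction]\label{lem_epi}
Let $X,Y\in\mathbb{C}^N$ have finite second moments. Suppose that, given a random variable $Q$, their density is
\begin{align*}
\alpha_Q(x)\,\beta_Q(y)\exp(-\|y-x\|^2/\sigma^2),
\end{align*}
where $\beta_Q$ is bounded and $\alpha_Q$ is the convolution of a finite measure with a white Gaussian density. If the two entropies below are finite, then
\begin{align*}
2^{-I(X;Y|Q)}+\sigma^{-4}\,2^{\hh(X|Y,Q)+\hh(Y|X,Q)}\le1 .
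\end{align*}
\end{lemma}

For constant $\beta_Q$ this is the usual entropy power inequality with a Gaussian summand.

\subsection{Capacity Region to within 1/9 Bit}
\begin{theorem}\label{thm_main}
For every $\epsilon>0$ there is $K_0$ such that the following holds for every $K$-separated channel with $K\ge K_0$ and all $\sC_{12},\sC_{21}\ge0$.
\begin{enumerate}
\item If $(R_1,R_2)\in\mathscr{C}$, then $(R_1-\epsilon,R_2-\epsilon)\in\Rb$.
\item If $(R_1,R_2)\in\Rb$, then $\big((R_1-\delta-\epsilon)^+,(R_2-\delta-\epsilon)^+\big)\in\mathscr{C}$, where $\delta=1/9$.
\item Part 2 holds with $\delta=0$ in each of these cases: the interference is strong; one link has capacity zero; or $\min\{\sS_1,\sS_2\}\ge K\sI_1\sI_2$ and $\min\{\sC_{12},\sC_{21}\}\ge\log K$.
\end{enumerate}
\end{theorem}

Part 1 is Lemma \ref{lem_outer}. The rest of this section proves parts 2 and 3. The constant $1/9$ enters only through the following lemma, proved in Appendix \ref{app_share}.

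\begin{lemma}[Time-sharing]\label{lem_share}
Let $1/L\le u\le1-1/L$ and $0<w\le1$. There is a finitely valued pair $(U,W)$, with $1/L\le U\le1-1/L$ and with either $W=1$ or $1/L\le W<U$, such that $\Phi=1-\min\{U,W\}$ satisfies
\begin{align*}
\log u-\delta\lesssim\E\log U&\le\log u,&\E\log\bar U&\gtrsim\log\bar u-\delta,\\
\E\log W&\gtrsim\log w,&\E\log\Phi&\gtrsim\log(1-uw)-\delta .
\end{align*}
\end{lemma}

We shall adjust the parameters of a point of $\Rb$ in three ways.

\emph{Reserving link capacity.} Fix $\eta>0$. Replace $\sC_{ij}$ by $(\sC_{ij}-\eta)^+$, and lower $\zeta_{ij}$ to this value if it is larger. Raise the $w_i$ to restore the equation for $\zeta_{12}+\zeta_{21}$, and lower the $u_i$ so that $u_iw_i$ is unchanged. Each $c_i$ falls by at most $\eta$ and each $\log u_i$ by at most $2\eta$. So $(R_1-3\eta,R_2-3\eta)$ lies in the new region. We do this first, with $\eta=\epsilon/4$. From now on we may exceed any positive link capacity by $o(1)$.

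\emph{Regularizing.} For each weak user, replace $u_i$ by $1/L+(1-2/L)u_i$ and $w_i$ by $\max\{w_i,1/L\}$, and lower the $\zeta_{ij}$ accordingly. Each of $u_i,\bar u_i,\phi_i$ keeps at least $1-2/L$ of its value. After raising $F_i$ by $o(1)$ if necessary, the lower bound in (A0) holds and the other constraints hold up to $o(1)$. By separation, one of the two summands in each of (A2) and (B3) is now negligible against the other.

\emph{Absorbing.} Let user 2 be weak and $0\le\zeta\le\min\{\zeta_{21},-\log w_2\}$. Replace $(u_2,w_2,F_2,\zeta_{21})$ by $(2^{-\zeta}u_2,\,2^{\zeta}w_2,\,F_2+\zeta,\,\zeta_{21}-\zeta)$. This leaves $\phi_2$, $F_2+\log u_2$ and $c_1-F_2$ unchanged, and it increases $\bar u_2$. All constraints persist except $F_2\le\log\sI_1$. In its place we retain \eqref{eq_b0} and the following consequence of the original (A0)$_2$ and (A1)$_2$:
\begin{align}\label{eq_R2}
R_2\le\log(\sS_2\phi_1).
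\end{align}

Note that (B1)--(B4) are the hypotheses of Lemma \ref{lem_list} for constant $U_i=u_i$. By Lemmas \ref{lem_bin} and \ref{lem_list}, it is enough to preserve these hypotheses and to give a protocol with overheads $\lesssim\zeta_{12},\zeta_{21}$.

\emph{A link of capacity zero.} Suppose that $\sC_{12}=0$ after the reservation; the other case is symmetric. Then $\zeta_{12}=c_2=0$. If user 2 is weak, absorb $\zeta=-\log w_2$. Regularize, and use $U_i=u_i$ with no rounding. Receiver 2 decodes $(m_2,m_{1c})$ by itself and announces $(m_{1c},m_{2c})$. If user 1 is weak, (A1)$_1$ reads $R_{1p}\lesssim\log(\sS_1P_1\bar u_2)$, so receiver 1 can decode $m_{1p}$. If $\sC_{21}=0$ as well, receiver 1 needs no announcement. This proves the theorem with $\delta=0$ in this case. Below, both links are positive.

\subsection{Weak Interference}\label{sec_weak}
\emph{Step 1: parameters.} After renaming the users, we may assume that $\zeta_{21}\le-\log w_2$. Absorb all of $\zeta_{21}$ and regularize. We claim that one of the following can be arranged:
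\begin{align*}
\text{(i) }F_1\le\log\frac{\sI_2}{1+L};\qquad\text{(ii) }c_2\le5\log L;\qquad\text{(iii) }\bar u_1=L^{-3}.
\end{align*}
If (i) and (ii) fail, let $\theta=(1-L^{-3})/u_1\in[1,L]$, and replace $(u_1,w_1,F_1,\zeta_{12})$ by
\begin{align*}
(\theta u_1,\ w_1/\theta,\ F_1-\log\theta,\ \zeta_{12}+\log\theta).
\end{align*}
This leaves $\phi_1$, $F_1+\log u_1$ and $c_2-F_1$ unchanged, so only the constraints containing $\bar u_1$ need checking. Now $c_2\ge4\log L$, so (B2)$_2$ and (B4)$_2$ follow from \eqref{eq_R2} and (A1)$_2$. Also $F_1\ge\log\sI_2-O(\log L)$, which gives the lower bound in (A0)$_1$. If $t_1\ge K\sI_1$, the dominant term of (B3)$_1$ is unchanged. Otherwise $\sS_1+\sI_1\le2\sI_1\sI_2/K$, and (B3)$_1$ follows from (B1)$_1$. This proves the claim.

\emph{Step 2: time-sharing.} Put $U_1=u_1$, and apply Lemma \ref{lem_share} to $(u_2,w_2)$ to get $(U_2,W)$ and $\Phi$. Replace $F_2$ by $\max\{F_2,-\E\log\bar U_2\}$, and lower $R_1$ and $R_2$ by $\delta$. The increase in $F_2$ is $\lesssim\delta$, and if there is one then $F_2\le\log L$. Each constraint contains at most one term that has become worse, by $\lesssim\delta$. Hence the hypotheses of Lemma \ref{lem_list} hold, and (A1) gives
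\begin{align}\label{eq_priv}
R_{1p}\lesssim\E\log(\sS_1P_1\Phi),\qquad R_{2p}\lesssim\E\log(\sS_2P_2\phi_1).
\end{align}
All letters are of kind (a). The rounding error reaches receiver 2 with power $O(L/K)$, which is negligible in the next step.

\emph{Step 3: receiver 2 decodes.} Receiver 1 sends $v=(h_{21}/h_{11})y_1+e$, with
\begin{align*}
\Delta=\min\Big\{L,\ \frac{u_1w_1}{1-w_1}\Big\}\in[L^{-2},L].
\end{align*}
From $(y_2,x_2,g_{1c})$ one can predict $(h_{21}/h_{11})y_1$ with error $(1+o(1))u_1$. So the overhead is $\lesssim\log(1+u_1/\Delta)\lesssim-\log w_1$.

Receiver 2 forms $(v-\varrho y_2)/(1-\varrho)$, which is $h_{21}x_1$ plus noise of variance $(1+o(1))\Delta$. Put $q=u_1/\bar u_1$. Given $g_{1c}$, this signal reduces the noise and interference in $y_2$ to $1+q\Delta/(q+\Delta)\le1/\phi_1$, up to a factor $1+o(1)$. Linear estimation therefore gives
\begin{align*}
I(g_{1c};y_2,v|g_2)&\gtrsim\log(\sI_2\bar u_1),&I(g_2;y_2,v|g_{1c})&\gtrsim\log(\sS_2\phi_1),\\
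I(g_{1c};y_2,v)&\gtrsim\log\frac{\sI_2\bar u_1}{u_1+\Delta\bar u_1}=:J,&I(g_2;y_2,v|g_{1c},g_{2c})&\gtrsim\E\log(\sS_2P_2\phi_1).
\end{align*}
Receiver 2 decodes $(m_{1c},m_2)$ jointly. The conditions on $R_{1c}$, $R_2$ and $R_{2p}$ alone hold by (A0)$_1$, \eqref{eq_R2} and \eqref{eq_priv}. For the other two it suffices that
\begin{align*}
R_{1c}+R_2\lesssim J+\log(\sS_2\phi_1),\qquad R_{1c}+R_{2p}\lesssim J+\E\log(\sS_2P_2\phi_1).
\end{align*}
In cases (i) and (iii) these hold because $R_{1c}\lesssim J$. In case (ii), (B1)$_2$ and (B3)$_2$ bound the left sides by $\log(\sI_2+\sS_2)+O(\log L)$ and $\log(\sI_2+t_2)+O(\log L)$. The right sides are at least $\log(\sI_2\sS_2)-O(\log L)$ and $\log(\sI_2t_2)-O(\log L)$, which is larger.

\emph{Step 4: receiver 1 decodes.} Receiver 2 announces $(m_{1c},m_{2c})$. In a letter with $W=1$, receiver 1 finds $x_1$ from $(y_1-h_{12}g_{2c})/h_{11}$, whose noise has level $1/(\sS_1\bar U_2)$. In a letter with $W<1$, the receivers run the exchange with parameter $W$ on
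\begin{align*}
a=y_1/h_{11},\qquad b=-h_{12}x_2/h_{11},\qquad\nu=1/\sS_1,
\end{align*}
and charge the link from 1 to 2. In both cases the level $1/(\sS_1\Phi)$ suffices. By Lemma \ref{lem_lattice} and \eqref{eq_priv}, receiver 1 decodes $m_{1p}$. The total overhead is $\lesssim-\log w_1-\E\log W\lesssim\zeta_{12}$ on one link and vanishes on the other. This proves part 2 for weak interference.

\emph{The last case of part 3.} Suppose that $\min\{\sS_1,\sS_2\}\ge K\sI_1\sI_2$ and both links are at least $\log K-\eta$. In Step 2 put $r=u_2w_2$. Let $(U_2,W)$ equal $(1-1/L,r)$ with probability $\log w_2/\log r$, and $(r,1)$ otherwise. Adjust these values as at the end of Appendix \ref{app_share}. The bounds of Lemma \ref{lem_share} then hold with $\delta=0$, except the one on $\bar U_2$.

That bound is not needed. The term $\sI_2\bar U_2$ is negligible in (B3)$_2$. Since $c_1\ge\log K-\eta$, constraints (B2)$_1$ and (B4)$_1$ follow from (A0)$_1$ and (A1)$_1$. So do (B1)$_1$ and (B3)$_1$ if $F_2$ is raised, because then $F_2\le\log L$. Hence the rates need not be lowered by $\delta$.

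\begin{remark}\label{rem_own}
There is also no loss at a point with $\zeta_{12}=-\log w_1$ and $\zeta_{21}=-\log w_2$. The reservation can preserve these equations, and absorbing then leaves $w_2=1$. So we may take $(U_2,W)=(u_2,1)$.
\end{remark}

\subsection{Mixed Interference}\label{sec_mixed}
Let user 1 be weak and user 2 strong, so that $m_2=m_{2c}$.

\emph{Step 1: parameters.} Regularize. If $t_1t_2\le1/K$, lower $u_1$ until (A1)$_1$ is tight or $u_1=1/L$. This harms no other constraint: the terms $t_1\sS_2u_1$ in (A2) and $t_1u_1$ in (B3)$_1$ are negligible, and (B4)$_1$ follows from (A1)$_1$. If we reach $u_1=1/L$, we set $w_1=1$, $\zeta_{12}=\zeta_{21}=0$ and $U_1=u_1$, and use no rounding. Call this the \emph{unrounded case}.

In all other cases, apply Lemma \ref{lem_share} to $(u_1,w_1)$ to get $(U_1,W)$ and $\Phi$. Replace $F_1$ by $\max\{F_1,-\E\log\bar U_1\}$, and lower $R_1$ and $R_2$ by $\delta$. As before, the five inequalities in Lemma \ref{lem_list} hold, and
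\begin{align}\label{eq_mix}
R_{1c}\lesssim\E\log(\sI_2\bar U_1),\qquad R_{1p}\lesssim\E\log(\sS_1P_1),\qquad R_2\le\log\sI_1 .
\end{align}
If $t_1t_2\ge K$, the right side of (A2) loses at most $2\delta+o(1)$, so
\begin{align*}
R_{1p}+R_2\lesssim\E\log(\sS_1\sS_2P_1\Phi).
\end{align*}
This and the last two bounds in \eqref{eq_mix} define a pentagon. Its corners are the averages of \eqref{eq_corners} for kinds (b) and (c). We choose between these kinds at random, independently of $(U_1,W)$, so that the overall average dominates $(R_{1p},R_{2c})$ up to $o(1)$.

If $t_1t_2\le1/K$, subtracting the tight (A1)$_1$ from (A2) gives
\begin{align*}
R_2\lesssim\log\frac{\sI_1\phi_1}{t_1u_1}-\delta\lesssim\E\log\frac{\sI_1\Phi}{t_1U_1}.
\end{align*}
Here we use kind (d) only. In both cases the last hypothesis of Lemma \ref{lem_list} holds.

\emph{Step 2: both receivers learn $m_{1c}$.} If $t_1t_2\ge K$, receiver 2 sends $y_2+e$ with $\Delta=L$. The overhead is $\lesssim\log(1+1/L)=o(1)$. Receiver 1 eliminates $x_2$ and obtains $x_1$ plus noise of variance $O(L/(t_2\sS_1))=o(1)P_1$. It can decode $m_{1c}$ at rates up to $\E\log(1/P_1)-o(1)$, which suffices by \eqref{eq_mix}. It then announces $m_{1c}$.

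If $t_1t_2\le1/K$, receiver 1 sends $(h_{22}/h_{12})y_1+e$ with $\Delta=1/L$. The prediction error from $(x_2,g_{1c})$ is $t_2(1+\sS_1P_1)=O(L/K)$, so the overhead is $o(1)$. Subtracting this signal from $y_2$ leaves $h_{21}(1-1/\varrho)x_1$ plus noise of variance $1+o(1)$. Receiver 2 can thus decode $m_{1c}$ at rates up to $\E\log(\sI_2\bar U_1)-o(1)$, and it announces $m_{1c}$.

\emph{Step 3: receiver 1 learns the rounded inputs.} Both receivers form $y_k'=y_k-h_{k1}g_{1c}$. In a letter with $W<1$ they run the exchange with parameter $W$ on the following combination, whose two terms are $a$ and $b$:
\begin{align*}
\text{(b)}\quad&\frac{y_2'-(h_{21}/h_{11})y_1'}{h_{22}(1-\varrho)}=x_2+z,&\nu&=1/\sS_2;\\
\text{(c)}\quad&\frac{y_1-(h_{12}/h_{22})y_2}{h_{11}(1-\varrho)}=x_1+z,&\nu&=1/(t_2\sS_1);\\
\text{(d)}\quad&\frac{y_1'-U_1(h_{11}/h_{21})y_2'}{h_{12}(1-U_1/\varrho)}=x_2+z,&\nu&=t_1U_1/\sI_1 .
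\end{align*}
In (d), the noise in the numerator has variance $\sS_1P_1\bar U_1^2+t_1U_1^2+1=t_1U_1+1$. In each case $\nu/(1-W)$ is the level in the table. We charge the two links at random in the proportion $\zeta_{12}:\zeta_{21}$, or in any proportion if both are zero. The overheads are then $\lesssim\zeta_{12}$ and $\lesssim\zeta_{21}$.

In a letter with $W=1$ we have $\Phi=\bar U_1$, and we proceed as follows.
\begin{itemize}
\item[(b)] Receiver 2 finds $x_2$ from $y_2'/h_{22}$, whose noise has level $1/(\sS_2\bar U_1)$, and announces it.
\item[(c)] Take $a=y_1/h_{11}$ and $b=-h_{12}y_2'/(h_{11}h_{22})$. Then
\begin{align*}
a+b-x_1=\frac{z_1}{h_{11}}-\frac{h_{12}z_2}{h_{11}h_{22}}-\varrho\,g_{1p}-\varrho\,(x_1-g_1)
\end{align*}
is noise of level $\nu=1/(t_2\sS_1\bar U_1)$. Use Lemma \ref{lem_exch} with $\Delta=\nu/L$, charging the link from 1 to 2. From $m_2$, receiver 2 can predict $a$ modulo $\Lambda$ by $h_{12}x_2/h_{11}$, with error only $1/\sS_1$. By Lemma \ref{lem_quant} the overhead is $\lesssim\log(1+Lt_2)=o(1)$.
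\item[(d)] Receiver 1 finds $x_2$ from $y_1'/h_{12}$, whose noise has level $t_1U_1/(\sI_1\bar U_1)$.
\end{itemize}

\emph{Step 4: decoding.} Given $m_{1c}$, the signal $y_1$ and the recovered lattice points form the output of a multiple access channel for $(m_{1p},m_2)$. Take the rounded input first in the chain rule. By Lemma \ref{lem_lattice}, the region of each letter then contains the pair \eqref{eq_corners} up to $o(1)$, so receiver 1 can decode both messages. In the unrounded case it decodes them from $y_1$ alone, since $R_{1p}\lesssim\log(\sS_1P_1)$, $R_2\le\log\sI_1$, and (A2) gives $R_{1p}+R_2\lesssim\log\sI_1$. Finally it announces $m_2$. This proves part 2 for mixed interference.

\subsection{Strong Interference}
Here $t_1t_2\le1/K$, both messages are common, and $R_i\le\log\sI_j$. We use no rounding. The second protocol in Step 2 of Section \ref{sec_mixed}, with $U_1=P_1=0$, gives $m_1$ to both receivers with overhead $o(1)$. Receiver 1 then decodes $m_2$ from $y_1-h_{11}x_1$ and announces it. So $\delta=0$, and the proof of Theorem \ref{thm_main} is complete.

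\section{Symmetric Capacity}\label{sec_sym}
Let $\sS_i=\sS$, $\sI_i=\sI$, $t=\sS/\sI$ and $\sC_{ij}=\sC$, and put $C_{\rm sym}=\max\{R:(R,R)\in\mathscr{C}\}$. If $\sI=\sS^\alpha$ with $\alpha>0$ and $\alpha\ne\frac12,1$, the channel is $K$-separated with $K\to\infty$ as $\sS\to\infty$.

\begin{corollary}\label{cor_sym}
For $K$-separated symmetric channels, uniformly in $\sC\ge0$,
\begin{align}\label{eq_sym}
C_{\rm sym}=\sup_{0<r<1}\min\Big\{\log(\sS\bar r),\ \log(\sI\bar r+tr)+\sC,\ \tfrac12\log(\sS t\,r\bar r)+\tfrac12\sC\Big\}+o(1)
\end{align}
in weak interference. In strong interference,
\begin{align*}
C_{\rm sym}=\min\big\{\log\sS+\sC,\ \log\sI,\ \tfrac12(\log\sI+\sC)\big\}+o(1).
\end{align*}
\end{corollary}
\begin{IEEEproof}
The strong case is Theorem \ref{thm_main} with $F_i=R_i$.

In the weak case, take regularized parameters for a point $(R,R)\in\Rb$, and put $r=\sqrt{u_1w_1u_2w_2}$. Then $\phi_1\phi_2\le\bar r^2$ and $\bar u_iw_i\le\phi_i$. Sum over both users first (A0) and (A1), then (B3) with its negligible term dropped, and then (A1) and (B1). This bounds $R$ by the three terms of \eqref{eq_sym}, up to $o(1)$.

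Conversely, we may restrict $r$ to $[1/L,1-1/L]$ at a cost of $o(1)$. Let $R$ be the minimum in \eqref{eq_sym}. Take $u_i=r$, $w_i=1$ and $F_i=F=\max\{R-\log(tr\bar r),\,-\log\bar r\}$. All constraints hold except possibly $F\le\log\sI$.

If that one fails, then $\sC\ge R+F-\log\sS\ge\log\sI-O(\log L)$. In this case take
\begin{align*}
u_i=1-1/L,\qquad w_i=r/u_i,\qquad F_i=F+\log w_i,\qquad\zeta_{ij}=-\log w_i .
\end{align*}
Now $F_i\lesssim\log\sI$ because $R\le\log(\sS\bar r)$. Constraints (A1) and (B1) are unchanged, and so is the dominant term of (B3) when $t\ge K\sI$. The remaining constraints hold because $F_i$ and $c_i$ are at least $\log\sI-O(\log L)$; for (B3) with $t\le\sI/K$ use $\sS\le\sI^2/K$. Remark \ref{rem_own} applies to both choices of parameters.
\end{IEEEproof}

For $0<\alpha<\frac12$, formula \eqref{eq_sym} reduces to
\begin{align*}
C_{\rm sym}=\log\frac{\sS}{1+2^{-\sC}\sI}+o(1).
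\end{align*}
So each bit of cooperation per direction halves the effective interference power, all the way through the transition from the linear region of \cite{WT} to its saturation region.

For $\frac23<\alpha<1$ and $\sC=\kappa\log\sS$ with $0\le\kappa<\alpha$, the third term at $r=\frac12$ determines the value:
\begin{align*}
C_{\rm sym}=\tfrac12\log(\sS t)+\tfrac12\sC-1+o(1).
\end{align*}
In this range the outer bound of \cite{WT} on $C_{\rm sym}$ equals $\frac12\log(\sS t)+\frac12\sC+o(1)$. No strategy can therefore have a gap below one bit to that bound on all channels.

\appendices
\section{Proofs of Lemmas \ref{lem_lattice}, \ref{lem_bin}, \ref{lem_quant}, and \ref{lem_list}}\label{app_code}
\subsection{Proof of Lemma \ref{lem_lattice}}
Project $\hat x$ onto the ball of radius $2\sqrt{nP}$ about the mean of $g$. By the covering property, the result estimates $g$ with mean-square error asymptotically at most $\gamma$. The Gaussian rate-distortion bound gives the first claim.

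For the second, let $z'$ have variance $\nu'=\min\{\nu,\gamma'\}$, where $\gamma'<\gamma$. The point $x$ can be decoded from $x+z'$, so $I(g;x+z')\gtrsim\log(P/\gamma)$. Since $h(x+z)\ge h(x+z')$, we have $I(g;x+z)\ge I(g;x+z')-\log(\nu/\nu')$. Let $\gamma'\uparrow\gamma$.

\subsection{Proof of Lemma \ref{lem_bin}}
Run many independent copies of the code, and send the messages of each round by Slepian--Wolf binning \cite{SW}. A round $T_k$ addressed to receiver $i$ needs rate $H(T_k|y_i,T^{k-1})$. These rates sum to at most
\begin{align*}
H(T|y_i)\le H(m_i,m_{jc}|y_i)+H(T|y_i,m_i,m_{jc}).
\end{align*}
A random outer code across the copies removes the remaining decoding errors, with a rate loss that vanishes with their probability. The expected powers are below one. By the law of large numbers, some realization of the codebooks and of the common randomness has small error probability and meets both power constraints.

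\subsection{Proof of Lemma \ref{lem_quant}}
Let $v$ be the signal to be conveyed. We use the strong functional representation lemma of Li and El Gamal \cite{LEG}. It gives common randomness $\omega$, independent of $a$, such that $v$ is a function of $(a,\omega)$ and, in unnormalized units, $H(v|\omega)\le I(a;v)+\log(I(a;v)+1)+4$. Per channel use this reads $H(v|\omega)\lesssim I(a;v)$.

Let $k$ be the listener's prediction, and take $\omega$ independent of $(a,k)$. Then
\begin{align*}
H(v|\omega,k)=H(v|\omega)-I(v,\omega;k)\lesssim I(a;v)-I(v;k)=I(a;v|k).
\end{align*}
If $d$ is the prediction error, then $v$ is a function of $(k,d+e)$. Hence $I(a;v|k)\le I(d;d+e|k)\le\log(1+\sigma^2/\Delta)$.

Merging rare values makes the alphabet finite without increasing the entropy, at an arbitrarily small probability of failure. Some signals are computed from previously decoded messages. These are wrong with vanishing probability, which changes the overhead by a vanishing amount.

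\subsection{Proof of Lemma \ref{lem_list}}
Count the triples $(m_{ic},m_{ip},m_{jc})$ that are jointly typical with $y_i$, as in \cite[Appendix A]{WT}. The true triple is among them with high probability. By the union bound, the exponent of their number is at most the positive part of the largest difference between a rate and the mutual information beside it in this list:
\begin{align*}
R_{jc}&:& I(g_{jc};y_i|g_i)&\gtrsim\E\log(\sI_i\bar U_j),\\
R_i+R_{jc}&:& I(g_i,g_{jc};y_i)&\gtrsim\E\log\big((\sS_i+\sI_i)\bar U_j\big),\\
R_i&:& I(g_i;y_i|g_{jc})&\gtrsim\E\log(\sS_i\bar U_j),\\
R_{ip}+R_{jc}&:& I(g_i,g_{jc};y_i|g_{ic})&\gtrsim\E\log\big((\sI_i+\sS_iP_i)\bar U_j\big),\\
R_{ip}&:& I(g_i;y_i|g_{ic},g_{jc})&\gtrsim\E\log(\sS_iP_i\bar U_j).
\end{align*}
The last two lines occur only if user $i$ is weak. Without rounding, the stated bounds are the Gaussian formulas. By \eqref{eq_split} and the five hypotheses, each difference is then $\lesssim c_i$, which gives both conclusions.

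In a rounded letter, expand each mutual information by the chain rule. Take first the common layers of the weak users, then the last layer of the rounded input, and then any remaining layer. The terms of the first group keep their Gaussian values up to $o(1)$, by linear estimation, because the rounding error is negligible against the last layer. Terms conditioned on the rounded input keep them exactly.

For the last layer, let $P$ be its variance. Let $\nu$ be the variance of the rest of the unknown signal and noise, divided by the power gain of the rounded input. Lemma \ref{lem_lattice} gives the lower bound $(\log(P/\max\{\gamma,\nu\}))^+$ up to $o(1)$. By separation $P/\nu$ tends to $0$ or to $\infty$. So this is the Gaussian value up to $o(1)$ whenever $\gamma\le(1+o(1))\nu$. That holds in all of the following cases, since $\Phi\ge\bar U$:
\begin{itemize}
\item kind (a) at receiver 1, where $\nu=1/(\sS_1\bar U_2)$;
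\item kinds (b) and (d) at receiver 2, where $\nu=1/(\sS_2\bar U_1)$;
\item kinds (b) and (d) at receiver 1 with $g_{1p}$ unknown, where $\nu\ge t_1U_1/(\sI_1\bar U_1)$;
\item kind (c) at receiver 1 with $g_2$ unknown, where $\nu\ge\sI_1/\sS_1$.
\end{itemize}
There remain the first, third and fifth lines at receiver 1 for kinds (b)--(d), where the stated bounds may fail. Here Lemma \ref{lem_lattice} shows that $I(g_1;y_1|g_{1c},g_2)$ and $I(g_2;y_1|g_1)$ are at least the averages of the two entries of \eqref{eq_corners}, up to $o(1)$. So the fifth and first differences are $\lesssim0$. The third difference exceeds the fifth by $R_{1c}-I(g_{1c};y_1|g_2)$, and $I(g_{1c};y_1|g_2)\gtrsim\E\log(1/P_1)$. Kinds (b)--(d) are used only under \eqref{eq_mix}, which we count as part of their specification, and it gives $R_{1c}\lesssim\E\log(1/P_1)$. So the third difference is $\lesssim0$ too.

\section{Proof of Lemma \ref{lem_epi}}\label{app_epi}
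In this appendix information is in nats and is not normalized. Pass to $d=2N$ real coordinates, scaled so that the kernel is $\exp(-\|y-x\|^2/2)$. Let $\bar h$ denote differential entropy minus $\frac12\ln(2\pi e)$ for each real coordinate, and let $\mathrm{H}(\lambda)=-\lambda\ln\lambda-\bar\lambda\ln\bar\lambda$. We show that for $0<\lambda<1$,
\begin{align}\label{eq_lin}
\bar\lambda\,I(X;Y|Q)\ge\lambda\big[\bar h(X|Y,Q)+\bar h(Y|X,Q)\big]+\tfrac d2\mathrm{H}(\lambda).
\end{align}
The bracket equals $N\ln r$, where $r$ is the second term in the lemma. The mutual information is finite and $\mathrm{H}(\lambda)/\bar\lambda\to\infty$ as $\lambda\to1$, so \eqref{eq_lin} forces $r<1$. The choice $\lambda=r$ then gives $I(X;Y|Q)\ge-N\ln(1-r)$, which is the lemma.

\emph{Reduction to $d=1$.} As in \cite{CK}, condition on the past of one sequence and the future of the other: $Q_k=(Q,X^{k-1},Y_{k+1}^d)$. The chain rule gives
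\begin{align*}
I(X;Y|Q)&\ge\textstyle\sum_kI(X_k;Y_k|Q_k),\\
\bar h(X|Y,Q)&\le\textstyle\sum_k\bar h(X_k|Y_k,Q_k),\qquad\bar h(Y|X,Q)\le\sum_k\bar h(Y_k|X_k,Q_k).
\end{align*}
Given $Q_k$, the density of $(X_k,Y_k)$ is obtained by integrating over $x_{k+1}^d$ and $y^{k-1}$. The first integral involves $\alpha_Q$ but not $\beta_Q$, and the second involves $\beta_Q$ but not $\alpha_Q$. So this density has the same form as before. It remains to prove \eqref{eq_lin} for $d=1$ and constant $Q$.

\emph{The scalar case.} Let $G_1,G_2$ be independent standard normal variables, with density $\psi$. Using quantile maps, write $Y=A(G_1)$ and $X=B(Y,G_2)$, with $A$ and $B(y,\cdot)$ increasing. The conditional density $p(x|y)\propto\alpha(x)e^{-x^2/2}e^{xy}$ is positive and smooth, so $B$ is continuously differentiable. The map $A$ is differentiable almost everywhere. A change of variables gives
\begin{align*}
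\bar h(Y)=\E\ln A',\qquad\bar h(X|Y)=\E\ln\partial_gB .
\end{align*}

Let $G$ be standard normal and $k(g,g')=\mathrm{Cov}(1_{\{G>g\}},1_{\{G>g'\}})\ge0$. Differentiate the identity $\Pr\{X\le B(y,g)\,|\,Y=y\}=\Pr\{G\le g\}$ in $g$ and in $y$. With Hoeffding's covariance identity this gives
\begin{align*}
p(B|y)\,\partial_gB=\psi(g),\qquad
p(B|y)\,\partial_yB=\mathrm{Cov}\big(B(y,G),1_{\{G>g\}}\big)=\int\partial_gB(y,g')\,k(g,g')\,dg'.
\end{align*}
Hence
\begin{align*}
\partial_yB(y,g)=\partial_gB(y,g)\int\partial_gB(y,g')\,\frac{k(g,g')}{\psi(g)}\,dg'>0 .
\end{align*}
Now $\int k(g,g')\,dg'=\mathrm{Cov}(G,1_{\{G>g\}})=\psi(g)$. So $k$ is a symmetric probability density with standard normal marginals, and Jensen's inequality yields
\begin{align}\label{eq_stein}
\E\ln\partial_yB\ge2\,\E\ln\partial_gB=2\bar h(X|Y).
\end{align}

Following \cite{Rioul}, write $G_1=\sqrt\lambda\,G+\sqrt{\bar\lambda}\,G'$ and $G_2=\sqrt{\bar\lambda}\,G-\sqrt\lambda\,G'$, with $G,G'$ independent standard normal. For fixed $G'$, the variable $X$ is an increasing function of $G$. Its derivative is almost everywhere
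\begin{align*}
D=\sqrt\lambda\,A'\,\partial_yB+\sqrt{\bar\lambda}\,\partial_gB .
\end{align*}
Therefore $\E[p_X(X)D/\psi(G)]\le1$, and Jensen's inequality gives $\bar h(X)\ge\E\ln D$. By concavity of the logarithm and \eqref{eq_stein},
\begin{align*}
\bar h(X)\ge\lambda\big[\bar h(Y)+2\bar h(X|Y)\big]+\bar\lambda\,\bar h(X|Y)+\tfrac12\mathrm{H}(\lambda).
\end{align*}
Substituting $\bar h(X)=\bar h(X|Y)+I(X;Y)$ and $\bar h(Y)=\bar h(Y|X)+I(X;Y)$ gives \eqref{eq_lin}.

\section{Proof of Lemma \ref{lem_outer}}\label{app_outer}
Fix a code whose Fano terms $H(m_i|y_i,T)$ are at most $1/K$. We use two standard facts. First, each event $\{T=\tau\}$ has the form $\{y_1\in\mathcal{A}_\tau,\ y_2\in\mathcal{B}_\tau\}$. Second, if $A$ determines $y_1$ and $B$ determines $y_2$, then for any $G$,
\begin{align}\label{eq_db}
I(A;B|G)\ge I(A;B|G,T).
\end{align}
This is the dependence balance of \cite{HW}. It holds because conditioning on a function of one of its two arguments cannot increase a mutual information.

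\subsection{The Parameters}
Let user 1 be weak; user 2 is treated in the same way. Put $X=h_{21}x_1$ and $Y=X+z_2$. An observation at SNR $s$ is $\sqrt s\,X$ plus fresh unit noise, and $f(s)$ denotes its mutual information with $X$. It determines $X$ with mean-square error at most $1/s$. Independent observations at SNRs $s$ and $s'$ are equivalent to one at SNR $s+s'$. In particular $f(1+s)\le f(1)+\log(1+s)$.

Let $s_1^+$ be an observation at SNR $L+1/L$, and let $s_1^-$ be a degraded version of it at SNR $1/L$. Define
\begin{align*}
F_1&=f(1+1/L),&\log\tilde u_1&=f(L+1/L)-F_1-\log L,\\
a_1&=I(x_1;y_2|x_2,s_1^-,T),&-\log w_1&=I(T;x_1|y_2,x_2)+I(T;z_2|x_1,x_2).
\end{align*}
Split $z_2=z'+z''$ into independent parts of variances $1/L$ and $\sigma^2=1-1/L$. Put $\tilde X=X+z'$ and $Q=(x_2,s_1^-)$. Then
\begin{align*}
\hh(\tilde X|Q)=f(L+1/L)-f(1/L)-\log L,\qquad\hh(Y|Q)=F_1-f(1/L).
\end{align*}
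Since $\hh(Y|\tilde X,Q)=\log\sigma^2$, it follows that $\hh(\tilde X|Y,Q)=\log(\sigma^2\tilde u_1)$.

The transcript is independent of $(z',s_1^-)$ given $(x_1,x_2,z_2)$, and $x_1$ is independent of $Y$ given $(\tilde X,Q)$. Hence
\begin{align*}
I(T;\tilde X|Y,Q)&\le I(T;x_1|y_2,x_2),\\
I(T;Y|\tilde X,Q)&\le I(T;Y|x_1,\tilde X,Q)\le I(T;z_2|x_1,x_2),\\
I(\tilde X;Y|Q,T)&\le a_1+I(z';z_2)=a_1-\log\sigma^2 .
\end{align*}
By the product form of $\{T=\tau\}$, the pair $(\tilde X,Y)$ given $(Q,T)$ satisfies the hypothesis of Lemma \ref{lem_epi}. Indeed, $\beta$ is the indicator of $\mathcal{B}_\tau-h_{22}x_2$, and $\alpha$ is proportional to the law of $X$ given $s_1^-$, weighted by $\Pr\{y_1\in\mathcal{A}_\tau|x_1,x_2\}$ and convolved with the density of $z'$. Applying the lemma with and without $T$ gives
\begin{align*}
\sigma^22^{-a_1}\le1-\tilde u_1w_1,\qquad\sigma^22^{f(1/L)-F_1}\le1-\tilde u_1 .
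\end{align*}
Put $u_1=1/L+(1-2/L)\tilde u_1$. For each weak user we have shown that
\begin{align}
a_i\gtrsim-\log\phi_i,\qquad I(x_i;s_i^-)&\lesssim F_i+\log\bar u_i,\qquad\hh(y_j|x_j)\gtrsim F_i,\label{eq_p1}\\
I(x_i;s_i^+)&\lesssim F_i+\log(Lu_i).\label{eq_p2}
\end{align}

For a strong user put $F_i=R_i$, $s_i^-=x_i$ and $a_i=0$. Then \eqref{eq_p1} holds too, because $R_i\lesssim f(1+t_i)\lesssim f(1)=\hh(y_j|x_j)$. In both cases \eqref{eq_p1} implies (A0) up to $o(1)$.

For each weak user $i$, assign the first term of $-\log w_i$ to $\zeta_{ij}$ and the second to $\zeta_{ji}$. Since the noises are independent,
\begin{align}\label{eq_zeta}
\zeta_{21}\le I(T;x_2|y_1,x_1)+I(T;z_2|x_1,x_2,z_1)=H(T|y_1,x_1)\le H(T|y_1)\le\sC_{21},
\end{align}
and likewise for $\zeta_{12}$.

\subsection{Bounds (B1)--(B4)}
By Fano's inequality, \eqref{eq_p1} and \eqref{eq_zeta},
\begin{align*}
R_1\lesssim I(x_1;y_1)+H(T|y_1)-H(T|y_1,x_1)\lesssim\hh(y_1)-F_2+c_1 .
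\end{align*}
For any set $G$ of the observations above, $\hh(y_1)\le I(x_1,x_2;G)+\hh(y_1|G)$. We bound the last term by the logarithm of a mean-square error:
\begin{center}
\begin{tabular}{l|c|c}
constraint & $G$ & error at most\\ \hline
(B1) & none & $1+\sS_1+\sI_1$\\
(B2) & $s_2^-$ & $1+\sS_1+L$\\
(B3), $t_1\ge K\sI_1$ & $s_1^+$ & $1+t_1/L+\sI_1$\\
(B3), $t_1\le\sI_1/K$ & $s_1^-$ & $1+t_1L+\sI_1$\\
(B4) & $s_1^+,s_2^-$ & $1+t_1/L+L$
\end{tabular}
\end{center}
With \eqref{eq_p1} and \eqref{eq_p2}, each row gives its constraint up to $o(1)$.

\subsection{Bound (A1)}
Let user 1 be weak and $G=(s_1^+,s_2^-)$. Then
\begin{align*}
R_1\lesssim I(x_1;s_1^+,y_1,y_2|x_2)=I(x_1;s_1^+)+\hh(y_2|x_2,G)+\hh(y_1|G)-I(y_1;x_2,y_2|G).
\end{align*}
The two entropies are at most $\log(1+1/L)$ and $\log(1+t_1/L+L)$. By \eqref{eq_db} and Fano's inequality,
\begin{align*}
I(y_1;x_2,y_2|G)\ge I(y_1;x_2|G,T)\gtrsim I(y_1;x_2|x_1,G,T)=a_2 .
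\end{align*}
Together with \eqref{eq_p1} and \eqref{eq_p2}, this gives $R_1\lesssim F_1+\log(t_1u_1\phi_2)$.

\subsection{Bound (A2)}
Let user 1 be weak and user 2 strong. Let $s'$ be $x_2$ plus fresh noise of variance $b=o(1)$, and put $G=(s_1^-,s')$. By \eqref{eq_db} and Fano's inequality, $I(y_1;y_2|G)\gtrsim I(x_1;y_2|x_2,G,T)=a_1$. Expanding $I(x_1,x_2;G,y_1,y_2)$ therefore gives
\begin{align*}
R_1+R_2\lesssim I(x_1;s_1^-)-\log b+\hh(y_1|G)+\hh(y_2|G)+\log\phi_1 .
\end{align*}
If $t_1t_2\ge K$, take $b=L^2/\sS_2$. Then $\hh(y_2|G)\le\log(1+L+L^2)$, and
\begin{align*}
I(x_1;s_1^-)+\hh(y_1|G)\le I(x_1;s_1^+)+\log(1+t_1/L+L^2/t_2)\lesssim F_1+\log(t_1u_1).
\end{align*}
So $R_1+R_2\lesssim F_1+\log(t_1\sS_2u_1\phi_1)$.

If $t_1t_2\le1/K$, take $b=1/(L\sS_2)$. Then $\hh(y_1|G)\le\log(1+t_1L+1/(Lt_2))\lesssim-\log(Lt_2)$, and
\begin{align*}
I(x_1;s_1^-)+\hh(y_2|G)=F_1+I(x_2;y_2|G)\le F_1+I(x_2;y_2|G,x_1)\le F_1+\log(1+1/L).
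\end{align*}
So $R_1+R_2\lesssim F_1+\log(\sI_1\phi_1)$.

All constraints now hold up to $o(1)$. Moving each $F_i$ and lowering each $R_i$ by $o(1)$ makes them exact.

\section{Proof of Lemma \ref{lem_share}}\label{app_share}
First allow any $(U,W)\in(0,1)\times(0,1]$, and put $d=\delta\ln2>0.077$. We show that the four lower bounds can be met to any accuracy. By the separating hyperplane theorem, it suffices to consider positive weights $\alpha,\beta,\kappa,\lambda$ with $\alpha+\beta+\kappa=1$ and to prove that
\begin{align*}
J:=\beta\ln u+\alpha\ln\bar u+\lambda\ln w+\kappa\ln(1-uw)\le d+M,
\end{align*}
where $M$ is the supremum of $\beta\ln U+\alpha\ln\bar U+\lambda\ln W+\kappa\ln\Phi$ over constant $(U,W)$.

Let $\Psi(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y$, so that $\max_p\{x\ln p+y\ln\bar p\}=-\Psi(x,y)$. Taking $W=1$, and alternatively using $\Phi\ge1-W$, we get
\begin{align*}
M\ge-\Psi(\alpha+\kappa,\beta),\qquad M\ge-\Psi(\alpha,\beta)-\Psi(\kappa,\lambda).
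\end{align*}
If $b=\beta-\lambda>0$, then treating $u$ and $uw$ as free variables gives $J\le-\Psi(\alpha,b)-\Psi(\kappa,\lambda)$. At $\lambda_0=\beta\kappa/(\alpha+\kappa)$ this bound equals $-\Psi(\alpha+\kappa,\beta)$, by homogeneity. Since $J$ is nonincreasing in $\lambda$, we have $J\le M$ for all $\lambda\ge\lambda_0$.

Now let $\lambda<\lambda_0$, so that $\rho=b\kappa/(\alpha\lambda)>1$. Then $J-M\le\min\{A_1,A_2\}$, where
\begin{align*}
A_1=\Psi(\alpha+\kappa,b+\lambda)-\Psi(\alpha,b)-\Psi(\kappa,\lambda),\qquad A_2=\Psi(\alpha,b+\lambda)-\Psi(\alpha,b).
\end{align*}

The number $A_1$ is the mutual information of the $2\times2$ probability table with rows $(\alpha,b)$ and $(\kappa,\lambda)$. The normalized rows are Bernoulli laws whose log-odds differ by $\ln\rho$. The function $\ln(1+e^x)$ has second derivative at most $1/4$. So each row has divergence at most $\frac18(\frac12\ln\rho)^2$ from the law with the midpoint log-odds, and
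\begin{align}\label{eq_A1}
A_1\le(\ln\rho)^2/32 .
\end{align}

Put $s=\alpha+b+\lambda=1-\kappa$ and $b=sx^2$, with $0<x<1$. By convexity of $1/z$, and because the logarithmic mean is at least the geometric mean,
\begin{align*}
A_2=\int_0^\alpha\!\!\int_0^\lambda\frac{dy\,dz}{b+y+z}\le\alpha\lambda\,\frac{\ln(s/b)}{s-b}\le\frac{\alpha\lambda}{sx}.
\end{align*}
Suppose that $A_2>d$. Then $dsx<\alpha\lambda\le s^2(1-x^2)^2/4$, so $s>4dx/(1-x^2)^2$. Hence
\begin{align*}
\rho=\frac{sx^2(1-s)}{\alpha\lambda}<\frac{x(1-s)}{d}<13x-g(x),\qquad g(x)=\frac{4x^2}{(1-x^2)^2}.
\end{align*}
The function $g$ is convex and $g'(0.55)>13$, so $13x-g(x)$ is largest at some $x\le0.55$. The tangent at $1/2$ gives $g(x)\ge\frac{16}9+\frac{320}{27}(x-\frac12)$. Therefore
\begin{align*}
\rho<7.15-\tfrac{16}{9}-\tfrac{16}{27}<4.8 .
\end{align*}
By \eqref{eq_A1}, $A_1<(\ln4.8)^2/32<0.077<d$. Thus $\min\{A_1,A_2\}\le d$ in every case.

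It remains to adjust the ranges. Replace $U$ by $1/L+(1-2/L)U$ and $W$ by $\max\{W,1/L\}$. This lowers each of the four expectations by at most $o(1)$. If $\E\log U>\log u$, lower the values of $U$ continuously toward $1/L$ until equality holds, which can only increase $\bar U$ and $\Phi$. Finally put $W=1$ wherever $W\ge U$. This leaves $\Phi$ unchanged and does not decrease $\E\log W$.

\end{document}
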